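\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\K}{\mathrm K}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm W}
\newcommand{\gw}{\mathit{gw}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\form}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\coker}{coker}

\title{Witt Groups of Curves and Surfaces\\ via Their Function Fields}
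\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zibrowius's theorem comparing the shifted Witt groups
of smooth complex curves and surfaces with their topological KO-groups. Neither
side is computed. The theorem is reduced by a diagram chase to a statement
about function fields, which follows from classical results on quadratic forms
and quaternion algebras.

A supplement rederives the explicit descriptions of the Witt groups of surfaces
and of the Grothendieck-Witt groups of curves.
\end{abstract}

\tableofcontents

\section*{Introduction}

Knebusch attached to every variety $X$ a Witt group of symmetric bundles
\cite{Kne77}. For smooth complex surfaces it was determined by
Fern\'andez-Carmena \cite{FC87}. Balmer later embedded it into a four-periodic
cohomology theory $\W^i(X)$ \cite{Bal00}, whose groups are quotients of the
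Grothendieck-Witt groups $\GW^i(X)$. Over $\C$, a symmetric bundle is
topologically the complexification of a real bundle. Zibrowius \cite{Zib11}
extended this observation to comparison maps
\[
 \gw^i\colon \GW^i(X)\to\KO^{2i}(X),\qquad
 w^i\colon \W^i(X)\to\KO^{2i}(X)/\K^0(X),
\]
and in \cite{Zib14} he proved the following theorem about them.

\begin{theorem}[Zibrowius]\label{main}
For a smooth complex variety $X$, consider the assertion
\begin{equation}\tag{C}\label{C}
 \text{for all $i$, the map $\gw^i$ is onto and the map $w^i$ is bijective.}
\end{equation}
It holds for every curve. For a surface, it is equivalent to the surjectivity
of $\Pic(X)\to H^2(X;\Z)$, and for a projective surface to $h^{2,0}(X)=0$.
\end{theorem}

The original proof computes both sides. The Witt groups are obtained from the
spectral sequences of Bloch-Ogus, Pardon and Balmer-Walter, using the Milnor
conjectures, \'etale Stiefel-Whitney classes and a differential identified by
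Totaro \cite{Tot03}. The topological groups come from the Atiyah-Hirzebruch
spectral sequences of a four-dimensional complex. Resolution of singularities
and Bertini's theorem then serve to show that each $w^i$ is injective or
surjective, and the proof ends by comparing orders of finite groups.

Karoubi, Schlichting and Weibel have since compared the classical Witt groups
of real and complex curves and surfaces with a topological invariant
\cite{KSW16,KW19a,KW19b}, and Lerbet has computed shifted and twisted groups
over the reals \cite{Ler26}. The hermitian Quillen-Lichtenbaum theorem
\cite{BKSO15} gives another route to \eqref{C} when $\K^1(X)$ has no
$2$-torsion, but this excludes Enriques surfaces \cite[\S4.3]{Zib14}. We know of
no other proof of the whole theorem.

The proof given here uses none of these computations or tools. It rests on one
observation about the function field $F$ of $X$:
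\begin{quote}
\emph{The map $\gw^i$ is injective over $F$, and a class in $\KO^{2i}(F)$ lies
in its image as soon as its complexification is constant.}
\end{quote}
The hypothesis on $\Pic(X)$ makes every complex K-theory class on $X$ constant
over $F$. A chase in the localization sequence then proves surjectivity and
injectivity for all $i$ at once. From algebra we need only the theorems of
Tsen-Lang and Albert, and from topology the theorem of Andreotti-Frankel,
Artin's comparison theorem and Bott periodicity.

Several ingredients are borrowed. The idea of carrying the surjectivity of
$\gw^i$ and the injectivity of $w^{i+1}$ together through localization
sequences is Zibrowius's \cite[\S4.2]{Zib14}. Passing to generic points is the
usual coniveau method \cite{BO74,BW02}. Lemma~\ref{forms} is a special case of
theorems of Elman-Lam \cite{EL74} and Merkurjev, and the index argument in its
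proof follows Artin \cite{Art82}. Our contribution is the criterion above and
its use in place of the computations.

Section~\ref{sec:background} lists the formal properties of the comparison
maps, Section~\ref{sec:fields} treats function fields, and
Section~\ref{sec:comparison} proves Theorem~\ref{main}.
Section~\ref{sec:explicit} is independent of that proof. It recovers the
explicit formulas of \cite[Theorems~2.1 and~3.1]{Zib14} over more general
ground fields.

\subsubsection*{Notation and conventions}
Varieties are smooth and connected. The ground field is $\C$ until
Section~\ref{sec:explicit}, and $\KO^*(X)$, $\K^*(X)$ and $H^*(X;\Z)$ refer to
the space $X(\C)$. We identify $\K^{n+2}$ with $\K^n$. A class is
\emph{constant} if it is pulled back from a point. If $F$ is the function field
of $X$ and $E$ is any of our theories, $E(F)$ is the colimit of the groups
$E(U)$ over the non-empty affine open subsets $U\subset X$. For $\GW^i$, $\W^i$
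and $\K_0$, this is the usual group of the field $F$. Numbered references to
\cite{Zib14} follow the arXiv version.

\section{Background on the comparison maps}\label{sec:background}

We use the same maps as \cite{Zib14}, defined in \cite[\S2]{Zib11} by complex
realization. Hermitian and algebraic K-theory are represented by motivic
spectra $\mathbf{KQ}$ and $\mathbf{KGL}$, and the triangle
$\Sigma^{1,1}\mathbf{KQ}\to\mathbf{KQ}\to\mathbf{KGL}$ realizes to the Bott
triangle $\Sigma\KO\to\KO\to\K$. These foundations are taken as hypotheses in
\cite[1.9]{Zib11} and \cite{Zib14}; for later accounts see
\cite[Theorem~3.4]{RO16} and \cite[Lemma~2.13 and its proof]{ARO20}.

For $Z\subset X$ closed, realization on $X/(X-Z)$ in bidegrees $(2i,i)$ and
$(2i-1,i-1)$ gives maps of groups with supports
\[
 \gw^i\colon\GW^i_Z(X)\to\KO^{2i}_Z(X),\qquad
 w^i\colon\W^i_Z(X)\to\KO^{2i-1}_Z(X).
\]
We need four of their properties.

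\paragraph{Karoubi and Bott sequences.}
With or without supports, there is a commutative diagram with exact rows
\begin{equation}\label{bott}
\vcenter{\xymatrix{
 \GW^{i-1}\ar[r]^-{\phi}\ar[d] & \K_0\ar[r]^-{h}\ar[d] &
 \GW^i\ar[r]\ar[d] & \W^i\ar[r]\ar[d] & 0\\
 \KO^{2i-2}\ar[r]^-{c} & \K^0\ar[r]^-{r} &
 \KO^{2i}\ar[r]^-{\eta} & \KO^{2i-1}\ar[r]^-{c} & \K^1
}}
\end{equation}
Here $\phi$ is the forgetful map, $h$ the hyperbolic map, $c$ complexification
and $r$ realification. The lower row continues in both directions, and
$2\eta=0$. The diagram shows that $c\circ w^i=0$. Since $\eta$ embeds
$\KO^{2i}/\K^0$ into $\KO^{2i-1}$, it also shows that \eqref{C} is equivalent
to the following: all $\gw^i$ are surjective, and all
$w^i\colon\W^i\to\KO^{2i-1}$ are injective.

\paragraph{Localization.}
For closed subsets $Z'\subset Z\subset X$, the comparison maps commute with the
exact sequences relating supports in $Z'$, in $Z$ and in $Z-Z'$. The boundary
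maps go from $\GW^i$ to $\W^{i+1}$ and from $\KO^{2i}$ to $\KO^{2i+1}$.

\paragraph{Purity.}
If $Y\subset X$ is smooth and closed of codimension $m$, with trivialized
normal bundle, then $X/(X-Y)\simeq S^{2m,m}\wedge Y_+$
\cite[\S3, Theorem~2.23]{MV99}. This identifies the comparison maps with
support in $Y$ with the maps $\gw^{i-m}$ and $w^{i-m}$ of $Y$ itself,
compatibly with restriction to open subsets.

\paragraph{Normalization.}
On a point, all $\gw^i$ are bijective. On any $X$, the map $\gw^0$ sends a
symmetric bundle to the Euclidean real bundle of which it is the
complexification, and $\K_0\to\K^0$ takes underlying topological bundles.

\section{Function fields}\label{sec:fields}

Let $F$ be the function field of a complex variety of dimension $d\le2$.

\begin{proposition}\label{field}
The map $\gw^i\colon\GW^i(F)\to\KO^{2i}(F)$ is injective for all $i$ and
bijective for even $i$. For all $i$, its image contains every class $u$ for
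which $c(u)\in\K^0(F)$ is constant.
\end{proposition}

\subsection{KO-groups}

A smooth affine variety $U$ of dimension $d$ is homotopy equivalent to a CW
complex of dimension at most $d$ \cite{AF59}. For $d\le2$, maps out of $U$
therefore see only $\pi_0$, $\pi_1$ and $\pi_2$ of the target. By Bott
periodicity, the spaces representing $\K^0$, $\KO^2$ and $\KO^6$ have
$(\pi_1,\pi_2)=(0,\Z)$, and the space representing $\KO^4$ has
$(\pi_1,\pi_2)=(0,0)$. So the reduced groups of $F$ are
\begin{equation}\label{table}
 \widetilde\K^0(F)\cong\widetilde\KO{}^2(F)\cong\widetilde\KO{}^6(F)
 \cong H^2(F;\Z),\qquad \widetilde\KO{}^4(F)=0,
\end{equation}
the isomorphism for $\widetilde\K^0$ being $c_1$. Likewise, the Stiefel-Whitney
classes $w_1$ and $w_2$ detect the groups $\pi_1=\pi_2=\Z/2$ of $BO$, so they
give a bijection of sets
\begin{equation}\label{sw}
 (\rk,w_1,w_2)\colon\KO^0(F)\longrightarrow
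 \Z\times H^1(F;\Z/2)\times H^2(F;\Z/2).
\end{equation}

By Artin's comparison theorem \cite[XI, 4.4]{SGA4}, the ring $H^*(F;\Z/2)$ is
the Galois cohomology ring of $F$. Thus $H^1(F;\Z/2)=F^\times/F^{\times2}$, and
$H^2(F;\Z/2)$ is the $2$-torsion of the Brauer group. The class $(a)$ of
$a\in F^\times$ is that of the double cover $\sqrt a$, and the cup product
$(a,b)$ of $(a)$ and $(b)$ is the class of a quaternion algebra.

\begin{lemma}\label{torsion}
The group $H^2(F;\Z)$ has no $2$-torsion.
\end{lemma}

\begin{proof}
An element killed by $2$ is the Bockstein of some class $(a)$. On a small open
set, $a$ is a map to $\C^\times$, and $(a)$ is the reduction of the pullback of
a generator of $H^1(\C^\times;\Z)$. Its Bockstein is therefore zero.
\end{proof}

\subsection{Quadratic forms}

We use two classical theorems.
\begin{itemize}
\item (Tsen-Lang \cite{Lan52}) Every quadratic form of dimension at least five
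over $F$ is isotropic.
\item (Albert \cite{Alb32}) A central division algebra of degree four and
exponent two is a tensor product of two quaternion algebras.
\end{itemize}

\begin{lemma}\label{forms}
The map $\gw^0\colon\GW^0(F)\to\KO^0(F)$ is bijective.
\end{lemma}

\begin{proof}
We show that its composite with \eqref{sw} is bijective, and write $w_j$ for
$w_j\circ\gw^0$. The unit vectors of the real line bundle $\gw^0\form a$ form
the double cover $av^2=1$, so $w_1\form a=(a)$. Hence $(\rk,w_1)$ is a
surjective homomorphism onto $\Z\times H^1(F;\Z/2)$. Let $J$ be its kernel. The
Whitney formula gives $w_2(x+y)=w_2(x)+w_2(y)$ whenever $y\in J$. So it
suffices to show that $w_2\colon J\to H^2(F;\Z/2)$ is bijective.

As $-1$ is a square, $2\form a=2\form1$, so every element of $\GW^0(F)$ is a
form plus an integer multiple of $\form1$. By Tsen-Lang, a form of dimension at
least four represents $1$ and thus splits off $\form1$. We may therefore take
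the form to have dimension three. It follows that $J$ consists precisely of the
elements
\[
 x_{a,b}=\form{a,b,ab}-3\form1\qquad(a,b\in F^\times).
\]
Since $(a,a)=(a,-1)=0$, we find $w_2(x_{a,b})=(a,b)+(a,ab)+(b,ab)=(a,b)$. Now
$\form{a,b,ab}$ is the norm form on the pure quaternions of the algebra
$(a,b)$. If that algebra splits, this form is $\form{1,1,1}$, and $x_{a,b}=0$.
So $w_2$ is injective on $J$.

Its image is the set of quaternion classes, that is, of Brauer classes of index
at most two. This set is therefore a subgroup, and the same holds over every
finite extension of $F$. Let $\alpha\in H^2(F;\Z/2)$. Choose a finite Galois
extension $L/F$ that splits $\alpha$, and let $E$ be the fixed field of a Sylow
$2$-subgroup. Then $L/E$ is a tower of quadratic extensions. If $\alpha$ has
index at most two at the top of one step, its index at the bottom divides four.
There it is a sum of two quaternion classes by Albert's theorem, and hence
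again has index at most two. Descending the tower, we see that $\alpha$ has
index at most two over $E$. The same is true over $F$, because $[E:F]$ is odd
and the index of $\alpha$ is a power of two. So $\alpha$ lies in $w_2(J)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{field}]
Lemma~\ref{forms} settles the case $i=0$. For $i=1,2,3$, the group $\W^i$ of a
field is zero \cite[Proposition~5.2]{BW02}. The upper row of \eqref{bott} then
gives $\GW^i(F)=0$, $\Z$, $\Z/2$ in turn, just as for $\C$. So $\gw^i$ maps
$\GW^i(F)$ isomorphically onto the constant classes. For $i=2$, every class is
constant by \eqref{table}.

Finally, let $i$ be odd and let $c(u)$ be constant. The reduced part of $u$ is
killed by $c$, so it is a multiple of $\eta$ and is killed by $2$. By
\eqref{table} and Lemma~\ref{torsion} it vanishes, and $u$ is constant.
\end{proof}

\begin{corollary}\label{small}
If $d\le1$, then over $F$ all $\gw^i$ are bijective and all $w^i$ are
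injective.
\end{corollary}

\begin{proof}
Here $H^2(F;\Z)=0$, so $\K^0(F)=\Z=\K_0(F)$. Apply Proposition~\ref{field}, and
then \eqref{bott}.
\end{proof}

\section{Comparison}\label{sec:comparison}

Let $Z\subset X$ be closed, of dimension $d$ and codimension $m$. Let
$F_1,\dots,F_n$ be the function fields of its $d$-dimensional components. Let
$Z'$ run through the closed subsets of $Z$ of dimension less than $d$, and
indicate by a subscript $<$ the colimit of the groups of $X$ with support in
$Z'$. For large $Z'$, the complement $Z-Z'$ is a disjoint union of smooth
$d$-dimensional varieties with trivial normal bundles. We fix trivializations.
In the colimit, localization and purity give a commutative diagram with exact
rows
\begin{equation}\label{ladder}
\vcenter{\xymatrix@C=10pt{
 \GW^i_{<}\ar[r]\ar[d] & \GW^i_Z(X)\ar[r]\ar[d] &
 \bigoplus\GW^{i-m}(F_j)\ar[r]^-{\partial}\ar[d] &
 \W^{i+1}_{<}\ar[r]\ar[d] & \W^{i+1}_Z(X)\ar[r]\ar[d] &
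 \bigoplus\W^{i-m+1}(F_j)\ar[d]\\
 \KO^{2i}_{<}\ar[r] & \KO^{2i}_Z(X)\ar[r] &
 \bigoplus\KO^{2i-2m}(F_j)\ar[r]^-{\partial} &
 \KO^{2i+1}_{<}\ar[r] & \KO^{2i+1}_Z(X)\ar[r] &
 \bigoplus\KO^{2i-2m+1}(F_j)
}}
\end{equation}

\subsection{Curves}

\begin{proposition}\label{curves}
If $\dim Z\le1$, then with support in $Z$ all $\gw^i$ are surjective and all
$w^i$ are injective. In particular, \eqref{C} holds for curves.
\end{proposition}

\begin{proof}
We use induction on $\dim Z$, starting from the empty set. In \eqref{ladder},
the first vertical map is surjective and the fourth is injective by induction.
The third is surjective and the sixth is injective by Corollary~\ref{small}. By
the Four Lemma, the second is surjective and the fifth is injective.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem~\ref{main} for surfaces]
Let $X$ be a surface with function field $F$, and suppose that
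$\Pic(X)\to H^2(X;\Z)$ is onto. Algebraic line bundles are generically trivial,
so $c_1(y)$ vanishes over $F$ for each $y\in\K^0(X)$. By \eqref{table},
\begin{equation}\tag{$*$}\label{const}
 \text{every class in $\K^0(X)$ becomes constant in $\K^0(F)$.}
\end{equation}
Consider \eqref{ladder} with $Z=X$. By Proposition~\ref{curves}, the first
vertical map is surjective and the fourth is injective.

\smallskip\noindent\emph{Surjectivity of $\gw^i$.}
Let $z\in\KO^{2i}(X)$. By \eqref{const} and Proposition~\ref{field}, we have
$z|_F=\gw^i(a)$ for some $a\in\GW^i(F)$. Then
$w^{i+1}(\partial a)=\partial(z|_F)=0$, so $\partial a=0$ and $a$ extends to a
class $a'\in\GW^i(X)$. The difference $z-\gw^i(a')$ comes from $\KO^{2i}_<$,
and hence from $\GW^i_<$. So $z$ lies in the image of $\gw^i$.

\smallskip\noindent\emph{Injectivity of $w^{i+1}$.}
Let $x\in\W^{i+1}(X)$ with $w^{i+1}(x)=0$, and lift it to
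$\tilde x\in\GW^{i+1}(X)$. By \eqref{bott}, $\gw^{i+1}(\tilde x)=r(y)$ for some
$y\in\K^0(X)$. By \eqref{const}, $y|_F$ is an integer $e$. Since $\gw^{i+1}$ is
injective over $F$, we get $\tilde x|_F=h(e)$, and so $x|_F=0$.

Thus $x$ is the image of some $x'\in\W^{i+1}_<$. As $w^{i+1}(x')$ maps to zero
in $\KO^{2i+1}(X)$, it equals $\partial u$ for some $u\in\KO^{2i}(F)$. In
complex K-theory we have
\[
 \partial\,c(u)=c(\partial u)=c\,w^{i+1}(x')=0,
\]
so $c(u)$ extends to $X$. It is therefore constant by \eqref{const}, and
Proposition~\ref{field} gives $u=\gw^i(a)$ for some $a\in\GW^i(F)$. Then
$w^{i+1}(x'-\partial a)=0$, so $x'=\partial a$ and $x=0$. This proves
\eqref{C}.

\smallskip\noindent\emph{The converse.}
Suppose that \eqref{C} holds. The Four Lemma, applied to the first four columns
of \eqref{bott}, shows that $\K_0(X)\to\K^0(X)$ is onto. Every class in
$H^2(X;\Z)$ is the first Chern class of a topological line bundle. It is
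therefore the first Chern class of some element of $\K_0(X)$, and so of the
determinant of that element.

\smallskip\noindent\emph{The projective case.}
By GAGA and the exponential sequence, the image of $\Pic(X)$ is the kernel of
$H^2(X;\Z)\to H^2(X,\OO)$. By the Hodge decomposition, the image of this last
map spans $H^2(X,\OO)$ over $\C$. So the map is zero exactly when
$h^{2,0}=h^{0,2}=0$.
\end{proof}

\begin{remark}
For even $i$ the chase does not need \eqref{const}, because $\gw^i$ is then
onto over $F$ and $\W^{i+1}(F)=0$. So on every surface, $\gw^0$ and $\gw^2$ are
surjective and $w^1$ and $w^3$ are injective. Also, Proposition~\ref{curves}
covers the groups of a curve twisted by a line bundle: up to a shift, these are
the groups of the total space with support in the zero section.
\end{remark}

\section{Explicit groups}\label{sec:explicit}

Now let $k$ be any field of characteristic not two, and write $H^n(X)$ for
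\'etale cohomology with coefficients in $\Z/2$. The arguments of this section
are shortened forms of those in \cite{Zib14}. Pardon's spectral sequence is
replaced by one short exact sequence of sheaves (compare \cite{Ler26}), and
Totaro's theorem by a cocycle calculation of a familiar kind (compare
\cite{PR11}).

\subsection{Witt groups of surfaces}

Let $\widetilde\W^0$ be the subgroup of classes of even rank, and let
$S^1\colon\Pic(X)/2\to\CH^2(X)/2$ be the squaring map.

\begin{theorem}\label{witt}
Let $X$ be a variety over $k$ whose function field $F$ has $2$-cohomological
dimension at most two. Then $\W^2(X)\cong\coker S^1$ and $\W^3(X)=0$, and there
are exact sequences
\begin{gather*}
 0\to H^2(X)/\Pic(X)\to\widetilde\W^0(X)\to H^1(X)\to0,\\
 0\to H^3(X)\to\W^1(X)\to\ker S^1\to0.
\end{gather*}
They split if $-1$ is a square in $k$.
\end{theorem}

\begin{proof}
The hypothesis forces $\dim X\le2$. Let $\cW$ and $\cH^t$ be the Zariski
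sheaves associated with $\W^0$ and $H^t$, and let $I\subset\W^0(F)$ be the
fundamental ideal. We quote three results.
\begin{itemize}
\item The sections of $\cW$ over $U$ are the elements of $\W^0(F)$ with zero
residue at all codimension one points of $U$, and $\W^s(X)\cong H^s(X,\cW)$ for
$0\le s\le3$ \cite{BW02}.
\item The sheaf $\cH^t$ is described in the same way inside $H^t(F)$. In the
multiplicative spectral sequence $H^s(X,\cH^t)\Rightarrow H^{s+t}(X)$, the
terms with $s>t$ vanish. Those with $s=t$ are $\CH^s(X)/2$, and map to
$H^{2s}(X)$ by the cycle map \cite{BO74,CHK97}.
\item The maps $e_t\colon I^t/I^{t+1}\to H^t(F)$ form a ring isomorphism
\cite{OVV07}, and $\bigcap_tI^t=0$ \cite[Chapter~X]{Lam05}.
\end{itemize}
In our case $I^3=0$ and $\cH^t=0$ for $t>2$. The spectral sequence has no room
for differentials. Hence $\cH^1$ has cohomology $H^1(X)$, $\Pic(X)/2$, $0$, and
$\cH^2$ has cohomology $H^2(X)/\Pic(X)$, $H^3(X)$, $H^4(X)\cong\CH^2(X)/2$, in
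degrees $0$, $1$, $2$.

At a codimension one point with residue field $\kappa$, the residue maps
$I^{t+1}$ onto $I^t(\kappa)$, compatibly with the $e_t$, as one checks on
Pfister forms. So $I^2(\kappa)=0$, and an element $q\in I^2$ has zero residue
exactly when $e_2(q)$ does. Thus $\cW\cap I^2\cong\cH^2$. With $\cI=\cW\cap I$
we obtain an exact sequence
\[
 0\to\cH^2\to\cI\xrightarrow{e_1}\cH^1\to0.
\]
Here $e_1$ is onto because a local section of
$\cH^1=\OO^\times/\OO^{\times2}$, given by a unit $u$, lifts to
$[u]=\form u-\form1$. The quotient $\cW/\cI=\Z/2$ is flasque and $\form1$ lifts
its generator, so $H^s(X,\cI)=\W^s(X)$ for $s=1,2,3$. In particular
$\W^3(X)=0$. Symmetric line bundles show that $\widetilde\W^0(X)\to H^1(X)$ is
onto. The long exact cohomology sequence therefore breaks into the first
sequence of the theorem and
\[
 0\to H^3(X)\to\W^1(X)\to\Pic(X)/2\xrightarrow{\delta}\CH^2(X)/2
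 \to\W^2(X)\to0.
\]
To find $\delta$, take a line bundle with cocycle $g_{ab}$. The identity
$[uv]=[u]+[v]+[u][v]$ gives
\[
 [g_{ab}]+[g_{bc}]-[g_{ac}]=-[g_{ab}][g_{bc}].
\]
Under $e_2$, the right-hand side becomes $(g_{ab},g_{bc})$, the \v Cech cocycle
of the cup square. So $\delta=S^1$. Finally, if $-1$ is a square in $k$, all
the Witt groups are vector spaces over $\Z/2$, and the sequences split.
\end{proof}

\begin{remark}
Over $F$, the invariants $e_1$ and $e_2$ are the Stiefel-Whitney classes of the
lift of rank zero \cite{Mil70}, so the first sequence is the one given by the
classes $\bar w_1$ and $\bar w_2$ of \cite{Zib14}. The direct sum stated for
$\W^1$ in \cite[Theorem~3.1]{Zib14} must in general be read as an associated
graded group. Indeed, localization at infinity and homotopy invariance give
$\W^1(\mathbb P^1_k)\cong\W^0(k)$, which is $\Z/4$ for $k=\mathbb F_3$.
\end{remark}

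\subsection{Grothendieck-Witt groups of curves}

\begin{theorem}
Let $C$ be a curve over an algebraically closed field of characteristic not
two. Its groups are given by the first two columns below. If $C$ is projective
of genus $g$ and $L=\OO(p)$ for a point $p$, the twisted groups are given by
the last two.
\[
\begin{array}{c|cc|cc}
 i&\GW^i(C)&\W^i(C)&\GW^i(C,L)&\W^i(C,L)\\\hline
 0&\Z\oplus H^1(C)\oplus H^2(C)&\Z/2\oplus H^1(C)&
   \Z\oplus(\Z/2)^{2g}&(\Z/2)^{2g}\\
 1&\Pic(C)&H^2(C)&\Z\oplus\Jac(C)&0\\
 2&\Z&0&\Z&0\\
 3&\Z/2\oplus\Pic(C)&0&\Z\oplus\Jac(C)&0
\end{array}
\]
\end{theorem}

\begin{proof}
Write $P=\Pic(C)$ and $A=\Jac(C)$. The group $P$ is divisible if $C$ is affine,
and is $\Z\oplus A$ with $A$ divisible if $C$ is projective. Also $H^2(C)=P/2$
and $H^3(C)=0$, so the untwisted Witt groups follow from Theorem~\ref{witt}.

Let $N^i$ be the image of $\GW^i$ in $\K_0(C)=\Z\oplus P$. Karoubi's sequence,
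the upper row of \eqref{bott}, holds over $k$ and with any twist. It reads
\[
 0\to\K_0(C)/N^{i-1}\to\GW^i\to\W^i\to0.
\]
Elements $y\in N^i$ satisfy $y=(-1)^iy^\vee$. The group $N^i$ contains all
classes $\phi h(y)=y+(-1)^iy^\vee$, and consists of them if $\W^i=0$.

\smallskip\noindent\emph{Untwisted case.}
The duality is $(n,M)\mapsto(n,-M)$. Line bundles of order at most two carry
symmetric forms, and structure sheaves of points carry $1$-symmetric forms.
Hence
\[
 N^0=\Z\oplus P[2],\quad N^1=0\oplus P,\quad N^2=2\Z\oplus0,\quad
 N^3=0\oplus2P.
\]
This gives $\GW^2$ and $\GW^3$. The surjection $\phi\colon\GW^1\to P$ maps the
subgroup $P/P[2]$ isomorphically onto $2P$, and both quotients have the same
finite order. So it is bijective. The rank zero part of $\GW^0$ is an extension
of $H^1(C)$ by $P/2$. For $x$ in this part, $\phi(x)\in P[2]\subset2P=N^3$, so
$2x=h\phi(x)=0$. Thus the extension splits.

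\smallskip\noindent\emph{Twisted case.}
On $U=C-p$, the bundle $L$ is trivial. Localization gives $\W^i(C,L)=0$ for
$i=2,3$, and an exact sequence
\[
 0\to\W^0(C,L)\to\W^0(U)\to\Z/2\to\W^1(C,L)\to0.
\]
The group $\W^0(U)=\Z/2\oplus A[2]$ is generated by restrictions of symmetric
line bundles on $C$. Because of the twist, each has non-zero residue at $p$. So
$\W^1(C,L)=0$, and the determinant on $U$ identifies $\W^0(C,L)$ with
$A[2]\cong(\Z/2)^{2g}$. On $\K_0(C)=\Z\oplus\Z\oplus A$, the duality is now
$(n,d,M)\mapsto(n,n-d,-M)$. Hence
\[
 N^0=\Z(2,1,0)\oplus A[2],\quad N^2=\Z(2,1,0),\quad
 N^1=N^3=0\oplus\Z\oplus A.
\]
Since $A/A[2]\cong A$, this gives $\GW^1$, $\GW^2$ and $\GW^3$. The sequence
$0\to\Z\to\GW^0\to A[2]\to0$ is split by half the rank.
\end{proof}

\begin{thebibliography}{BKS{\O}15}
\bibitem[Alb32]{Alb32} A. A. Albert, \emph{Normal division algebras of degree
four over an algebraic field}, Trans. Amer. Math. Soc. 34 (1932), 363--372.

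\bibitem[AR{\O}20]{ARO20} A. Ananyevskiy, O. R\"ondigs and P. A. {\O}stv{\ae}r,
\emph{On very effective hermitian K-theory}, Math. Z. 294 (2020);
arXiv:1712.01349.

\bibitem[AF59]{AF59} A. Andreotti and T. Frankel, \emph{The Lefschetz theorem
on hyperplane sections}, Ann. of Math. 69 (1959), 713--717.

\bibitem[Art82]{Art82} M. Artin, \emph{Brauer-Severi varieties}, Lecture Notes
in Math. 917, Springer, 1982, 194--210.

\bibitem[Bal00]{Bal00} P. Balmer, \emph{Triangular Witt groups I}, K-Theory 19
(2000), 311--363.

\bibitem[BW02]{BW02} P. Balmer and C. Walter, \emph{A Gersten-Witt spectral
sequence for regular schemes}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002),
127--152.

\bibitem[BKS{\O}15]{BKSO15} A. J. Berrick, M. Karoubi, M. Schlichting and
P. A. {\O}stv{\ae}r, \emph{The homotopy fixed point theorem and the
Quillen-Lichtenbaum conjecture in hermitian K-theory}, Adv. Math. 278 (2015),
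34--55.

\bibitem[BO74]{BO74} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the
homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974), 181--201.

\bibitem[CHK97]{CHK97} J.-L. Colliot-Th\'el\`ene, R. Hoobler and B. Kahn,
\emph{The Bloch-Ogus-Gabber theorem}, Fields Inst. Commun. 16 (1997), 31--94.

\bibitem[EL74]{EL74} R. Elman and T. Y. Lam, \emph{Classification theorems for
quadratic forms over fields}, Comment. Math. Helv. 49 (1974), 373--381.

\bibitem[FC87]{FC87} F. Fern\'andez-Carmena, \emph{The Witt group of a smooth
complex surface}, Math. Ann. 277 (1987), 469--481.

\bibitem[KSW16]{KSW16} M. Karoubi, M. Schlichting and C. Weibel, \emph{The Witt
group of real algebraic varieties}, J. Topol. 9 (2016); arXiv:1506.03862.

\bibitem[KW19a]{KW19a} M. Karoubi and C. Weibel, \emph{The Real graded Brauer
group}, arXiv:1901.04393.

\bibitem[KW19b]{KW19b} M. Karoubi and C. Weibel, \emph{The Witt group of real
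surfaces}, arXiv:1909.01514.

\bibitem[Kne77]{Kne77} M. Knebusch, \emph{Symmetric bilinear forms over
algebraic varieties}, Queen's Papers in Pure and Appl. Math. 46 (1977),
103--283.

\bibitem[Lam05]{Lam05} T. Y. Lam, \emph{Introduction to quadratic forms over
fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem[Lan52]{Lan52} S. Lang, \emph{On quasi algebraic closure}, Ann. of
Math. 55 (1952), 373--390.

\bibitem[Ler26]{Ler26} S. Lerbet, \emph{Witt groups of smooth real curves and
surfaces}, arXiv:2608.18599.

\bibitem[Mil70]{Mil70} J. Milnor, \emph{Algebraic K-theory and quadratic
forms}, Invent. Math. 9 (1970), 318--344.

\bibitem[MV99]{MV99} F. Morel and V. Voevodsky, \emph{$\mathbb A^1$-homotopy
theory of schemes}, Publ. Math. IH\'ES 90 (1999), 45--143.

\bibitem[OVV07]{OVV07} D. Orlov, A. Vishik and V. Voevodsky, \emph{An exact
sequence for $K^M_*/2$ with applications to quadratic forms}, Ann. of Math. 165
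(2007), 1--13.

\bibitem[PR11]{PR11} B. Poonen and E. Rains, \emph{Self cup products and the
theta characteristic torsor}, arXiv:1104.2105.

\bibitem[R{\O}16]{RO16} O. R\"ondigs and P. A. {\O}stv{\ae}r, \emph{Slices of
hermitian K-theory and Milnor's conjecture on quadratic forms}, Geom. Topol. 20
(2016), 1157--1212.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3,
Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Tot03]{Tot03} B. Totaro, \emph{Non-injectivity of the map from the
Witt group of a variety to the Witt group of its function field}, J. Inst.
Math. Jussieu 2 (2003), 483--493.

\bibitem[Zib11]{Zib11} M. Zibrowius, \emph{Witt groups of complex cellular
varieties}, Doc. Math. 16 (2011), 465--511.

\bibitem[Zib14]{Zib14} M. Zibrowius, \emph{Witt groups of curves and surfaces},
Math. Z. 278 (2014); arXiv:1110.1879.
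\end{thebibliography}

\end{document}
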